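\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\begin{document}

\title{Exact bounds on the stability of hard-sphere icosahedral quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Icosahedral quasicrystals of identical hard spheres are studied without density functional approximations and without choosing a decoration. We prove that a strong icosahedral star of Bragg peaks, of wave number at most $K$, lowers the highest packing fraction below $\pi/\sqrt{18}$ by an amount of order exactly $K^{-2}$. At high pressure $p$ the Gibbs free energy per particle of the quasicrystal exceeds that of the fcc crystal by an amount of order $p/K^2$. Every icosahedral quasilattice, however decorated, is covered for some finite $K$. The constants in these bounds are not evaluated.
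\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Since their discovery \cite{Shechtman}, icosahedral quasicrystals have been recognized by their Bragg peaks, which are arranged with a symmetry that no periodic solid can have. A basic question is whether excluded volume alone can sustain this kind of order in a system of identical spheres.

The question was first approached through the packing fraction. The best-known icosahedral packings are obtained by decorating the three-dimensional ($3D$) Penrose tiling \cite{Elser,Henley} or by reshaping its acceptance domain \cite{Oguey}, and they fill about $0.63$ of space. Disconnected domains have also been explored \cite{Cockayne}, while decagonal packings reach $0.678$ \cite{Wills} and $0.695$ \cite{CM}. These constructions give lower bounds. For an unrestricted acceptance domain we know of no upper bound other than the value $\pi/\sqrt{18}\simeq0.7405$, proved by Hales \cite{Hales} for all packings.

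Free energies were calculated by McCarley and Ashcroft \cite{Ash} and by Cataldo and Tejero \cite{CT}, with two different density functional approximations. Both found the quasicrystal to be metastable with respect to the crystal. Related calculations exist for binary mixtures \cite{Cataldo} and for metallic potentials \cite{Denton}. With oscillating potentials, one-component icosahedral phases form in simulations \cite{Engel}, although a recent study finds them metastable as well \cite{Dicu}. Each of these comparisons is approximate or numerical and involves a few chosen structures. It is therefore left open whether a better decoration, or a rearrangement of the spheres which preserves the Bragg peaks, could close the gap.

In the present paper we prove that at high pressure it cannot. We define the quasicrystal by its diffraction alone, and include in its exact partition function every configuration having a strong icosahedral star of peaks with wave number at most $K$. We show that such a star costs a volume of order $K^{-2}$ per sphere, and we construct quasilattices which attain this order. The main results are Eqs.~(\ref{eta}) and (\ref{gap}).

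The only deep result used is the local inequality behind Hales's theorem. We combine it with a map onto an undistorted reference structure, an idea taken from the crystallization proofs of Theil and of Flatley and Theil \cite{Theil}. Stability estimates for the densest packings in dimensions 8 and 24 have been obtained by a different method \cite{BRR}.

Section \ref{sec2} describes the quasilattices and their Bragg peaks. In section \ref{sec3} we define the free energy and relate the volume of a packing to its local distortion. Section \ref{sec4} treats the passage from local to extended crystalline order and derives our results, which are discussed in section \ref{sec5}.

\section{Icosahedral quasilattices and their Bragg peaks}
\label{sec2}

The sphere diameter is our unit of length, so that a packing is a set of centers at mutual distances at least 1. A volume $v$ per sphere corresponds to the packing fraction $\eta=\pi/(6v)$. The close-packing values are $v_c=1/\sqrt2$ and $\eta_c=\pi/\sqrt{18}$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

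Let $\tau=(1+\sqrt5)/2$. The vectors $(\pm1,\pm\tau,0)$ and their cyclic permutations are the vertices of an icosahedron. We denote by $G$ its symmetry group, of order 120, and by $M$ the set of integer combinations of its vertices. Sums and differences of vertices show that
\begin{equation}
\label{mod}
2\,\mathbb Z[\tau]^3\subset M\subset\mathbb Z[\tau]^3 .
\end{equation}
An asterisk will indicate the substitution $\tau\to-1/\tau$. The pairs $(x,\tau x^*)$, with $x\in M$, form a $6D$ simple cubic lattice, so $x^*$ is the perpendicular coordinate of $x$ up to a scale factor. For $g\in G$ we have $(gx)^*=g^*x^*$, and the matrices $g^*$ form another icosahedral group $G^*$.

An acceptance domain $\chi$ is a bounded set of volume $|\chi|>0$ whose boundary has zero volume. Together with a scale $\lambda$ and a generic shift $w$, it defines the quasilattice
\begin{equation}
\label{ql}
\lambda\,\{x\in M:\ x^*-w\in\chi\}.
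\end{equation}
In large cubic samples the points $x^*-w$ are uniformly distributed over $\chi$, and $v=\lambda^3v_6/|\chi|$, where $v_6$ is the cell volume of the lattice of pairs $(x,x^*)$ \cite{Elser,BG}.

We measure the icosahedral order of any set $X$ of $N$ centers by its mean diffraction amplitude over a star of wave vectors:
\begin{equation}
\label{amp}
A_K(X)=\max_{O,\ 1\le|k|\le K}\ \frac1{120}\sum_{g\in G}\Big|\frac1N\sum_{x\in X}e^{i(Ogk)\cdot x}\Big| ,
\end{equation}
where $O$ runs over all rotations. We fix any number $A_0$ with $2/3<A_0<1$, and call $X$ \emph{$K$-icosahedral} if $A_K(X)\ge A_0$. Positive constants which depend only on $A_0$ are written $c_1$ and $C_1$; they too may change from line to line.

To see that quasilattices have this property, consider for integer $j$ the vectors
\[
k_j=\frac{2\pi}{\sqrt5}\,(\tau^j,0,0),\qquad k_j'=\frac{2\pi}{\sqrt5}\,\big((-1/\tau)^j,0,0\big).
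\]
Since $(z-z^*)/\sqrt5$ is an integer for $z\in\mathbb Z[\tau]$, we have
\begin{equation}
\label{phase}
gk_j\cdot x\equiv g^*k_j'\cdot x^*\pmod{2\pi}\qquad(x\in M,\ g\in G).
\end{equation}
Let $X$ be a finite subset of $\lambda M$, and let $b$ be the root mean square distance of its coordinates $x^*$ from some fixed point. We use $\cos t\ge1-t^2/2$ and the fact that $(g^*k'\cdot y)^2$ has average $|k'|^2|y|^2/3$ over the group. The mean amplitude on the star of $k_j/\lambda$ is then at least $1-|k_j'|^2b^2/6$. Now $|k_j||k_j'|=4\pi^2/5$, and $j$ can be chosen with $K/\tau<|k_j|/\lambda\le K$. Hence
\begin{equation}
\label{lower}
A_K(X)\ge1-\frac{28\,b^2}{\lambda^2K^2}\qquad(K\ge2).
\end{equation}

For the $3D$ Penrose tiling of edge $a=\lambda\sqrt{1+\tau^2}$, the domain is a triacontahedron of circumradius $\sqrt{1+\tau^2}$, so that $b/\lambda\le(1+\tau^2)/a$. If $a\ge1$, every occupation of its vertices has $A_{40}>3/4$. This includes the structure studied in Ref.~\cite{CT}.

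For a general domain we introduce the shape factor
\begin{equation}
\label{shape}
I(\chi)=|\chi|^{-5/3}\int_\chi|y-\bar y|^2\,dy ,
\end{equation}
where $\bar y$ is the centroid. It is smallest for a ball. If (\ref{ql}) is a packing, then $v\ge v_c$ gives $b^2/\lambda^2\le CI(\chi)$ for large samples. These are therefore $K$-icosahedral with
\begin{equation}
\label{KI}
K^2=C_1I(\chi).
\end{equation}

Finally, a decorated quasilattice is a finite union of sets (\ref{ql}), with a common $\lambda$, translated by arbitrary vectors $t_m$. The face-centered and body-centered $6D$ lattices also lead to such unions. The finitely many phases $\exp(igk_j\cdot t_m/\lambda)$ converge along some sequence $j\to\infty$. Take $k=(k_j-k_l)/\lambda$, with $j>l$ far along this sequence. Then all the $\exp(igk\cdot t_m)$ are close to 1 and $k_j'-k_l'$ is small, so by (\ref{phase}) the amplitude is close to 1. Thus the samples of any decorated quasilattice are $K$-icosahedral for some finite $K$.

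These properties survive small displacements, since moving the centers by a mean distance $h$ changes $A_K$ by at most $Kh$.

\section{Free energy and excess volume of the hard-sphere quasicrystal}
\label{sec3}

We measure energies in units of $k_BT$ and omit the term containing the thermal wavelength. Let $N!\,Z_q(N,V)$ be the configuration-space volume of all $K$-icosahedral packings of $N$ centers in a cube of volume $V$. The Helmholtz and Gibbs free energies per particle are
\begin{equation}
\label{free}
f_q(v)=-\limsup_{N\to\infty}\frac1N\ln Z_q(N,Nv),\qquad \mu_q(p)=\inf_v\,[f_q(v)+pv].
\end{equation}
All vibrations, vacancies and phason rearrangements compatible with $A_K\ge A_0$ contribute to $Z_q$. Restricting it to one decoration can only raise $\mu_q$. We denote by $\eta_q(K)$ the upper limit, as $N\to\infty$, of the packing fractions attainable by these configurations. The Gibbs free energy $\mu_c$ of the fcc crystal is defined in the same way from the partition function with one center in each Wigner--Seitz cell \cite{HR}.

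Two elementary bounds will be needed, for $p\ge2$ and $v_c\le v'\le1$. First, each of these partition functions is at most $V^N/N!$, so $f\ge-1-\ln v$. Since $pv-\ln v$ increases for $v\ge v_c$, a phase which exists only for $v\ge v'$ has
\begin{equation}
\label{mulow}
\mu\ge pv'-1 .
\end{equation}
Second, dilate a packing of volume $v'$ per sphere by the factor $1+1/p$, and let each center move in a ball of radius $1/(2p)$. No overlaps occur. A phase which contains all these configurations has
\begin{equation}
\label{muup}
\mu\le pv'(1+1/p)^3-\ln\frac{\pi}{6p^3}\le pv'+3\ln p+6 .
\end{equation}
Both bounds apply to $\mu_c$ with $v'=v_c$. The problem is thus to determine the excess volume required by icosahedral order.

We recall that a Barlow packing is a stacking of triangular layers of unit spacing, each resting in the hollows of the previous one. Its contacts are the edges of a tiling by regular tetrahedra and octahedra, eight of the former and six of the latter meeting at each center. The faces shared by two tiles of the same kind form complete parallel planes, called twin planes. Between twin planes the packing is fcc, and the fcc lattices on the two sides of a twin plane are mirror images.

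We use the following results of Hales \cite{Hales,FH}, which concern saturated packings, i.e.\ those to which no sphere can be added. Each center $x$ has a decomposition star, which records the relative positions of the nearby centers. These stars belong to a compact space, on which a continuous score is defined. The score is maximal only if the neighbors within distance $1.255$ are twelve touching spheres in the fcc or the hcp arrangement. Let $d(x)\ge0$ be the maximal score minus the score of $x$. With a suitable constant normalization of $d$,
\begin{equation}
\label{hales}
\sum_{|x|\le r}d(x)\le\frac{4\pi}3r^3-v_cN_r+O(r^2),
\end{equation}
where $N_r$ is the number of terms. Moreover, a packing in which every center has one of these two arrangements is a Barlow packing \cite{DSP}.

Fix a small absolute constant $\delta>0$. We call a point of space \emph{regular} for a packing $X$ if, within distance 10 of it, $X$ coincides with a Barlow packing whose centers have been displaced by less than $\delta$. Cut each octahedron into eight tetrahedra from the mean of its vertices, and interpolate the displacements affinely. For small $\delta$ this deforms the Barlow tiling into a tiling by convex tetrahedra and octahedra.

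The deformed tiles which come within distance 3 of a regular point will be called the \emph{cells} of $X$. They can be recognized from $X$ alone, as the tetrahedra and octahedra of the graph which joins centers closer than $1.2$. Hence the tilings around different regular points agree, and cells do not overlap. The \emph{strain} of a cell is the length of its longest edge minus 1.

The regular tetrahedron and octahedron are infinitesimally rigid, so the shape of a cell is a smooth function of its edge lengths. At the regular shape the derivatives of the volume with respect to these lengths are equal, by symmetry, and positive, by homogeneity. No edge is shorter than 1. Therefore, for small $\delta$, the excess volume of a cell lies between two positive multiples of its strain. Assign to a regular center $x$ the volume $\omega(x)$ made up of one quarter of each adjacent tetrahedron and one sixth of each adjacent octahedron. If $s(x)$ is the largest strain of these cells, then
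\begin{equation}
\label{share}
c\,s(x)\le\omega(x)-v_c\le C\,s(x).
\end{equation}

Now divide space into a grid of closed unit cubes $Q$. We put $s_Q=1$ if $Q$ contains an irregular point, and otherwise let $s_Q$ be the largest strain of the cells meeting $Q$. The \emph{distortion} of a set $W$ is
\[
S(W)=\sum_{Q\cap W\neq\emptyset}s_Q .
\]
We claim that every packing $X$ of $N$ centers in a cube $\Gamma$ of side $\ell\ge1$ satisfies
\begin{equation}
\label{dist}
S(\Gamma)\le CE,\qquad E=(\ell+1)^3-Nv_c+\ell^2 .
\end{equation}

To prove this, note first that there are $r_0,d_0>0$ such that a point is regular for a saturated packing whenever $d<d_0$ at all centers within distance $r_0$. Otherwise there would be saturated packings, irregular at the origin, with $d<1/j$ within distance $j$, for $j=1,2,\dots$ A subsequence would converge locally to a nonempty packing. By the compactness of the space of stars, every center of the limit would have an fcc or hcp arrangement. The limit would be a Barlow packing, and the origin would be regular for large $j$, a contradiction.

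Repeat $X$ with period $\ell+1$, and add spheres periodically until the packing is saturated, with $N'$ centers per period. Letting $r\to\infty$ in (\ref{hales}) shows that the sum of $d$ over one period is at most $(\ell+1)^3-N'v_c$. Consequently $E\ge\ell^2$, $N'-N\le E/v_c$, and at most $E/d_0$ centers per period have $d\ge d_0$. A point irregular for $X$ lies within a bounded distance of one of these centers, of an added center, or of the exterior of $\Gamma$. Thus at most $CE$ grid cubes meeting $\Gamma$ have $s_Q=1$, and at most $CE$ centers of $X$ are irregular.

Since the cells lie in $\Gamma$ and do not overlap, (\ref{share}) gives
\[
c\sum_{x\ {\rm regular}}s(x)\le\ell^3-(N-CE)v_c\le CE .
\]
Each cell meets a bounded number of grid cubes, and at most $CE$ cells have no regular vertex. This proves (\ref{dist}).

\section{Results}
\label{sec4}

There is a difficulty to be resolved before (\ref{dist}) can be applied to diffraction. The estimate is local, whereas a small crystal can reproduce an icosahedral star of large wave number very well. The two can be distinguished only over distances $L\gg K$, and the positions must be known there to better than $1/K$, in the presence of defects and twins. What we need is the following \emph{single-crystal property}.

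\emph{For every $\epsilon>0$ there are $\theta_0,L_0>0$ such that the following holds for every packing $X$. Let $T$ be a cube of side $L\ge L_0$, and $B$ the concentric ball of radius $50L$. If $S(B)\le\theta_0L$, there is a Barlow packing $Y$ such that $X\cap T$ and $Y\cap T$ can be paired one to one, with at most $\epsilon L^3$ points left over, and with partners at most $\epsilon/L$ apart.}

It suffices to consider a sequence of packings with $L\to\infty$ and $S(B)\le\theta L$, where $\theta\to0$, and to obtain a pairing with errors $o(L^3)$ and $o(1/L)$. We place the origin at the center of $T$ and proceed in four steps.

(i) We first remove the defects. Around each grid cube which meets $B$ and has $s_Q=1$, draw a concentric closed ball of radius 2. Whenever two balls meet, replace them by one ball containing both, of radius at most the sum of their radii. We end with disjoint balls, the \emph{holes}, whose radii add up to at most $2\theta L$.

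Call a slab between two consecutive grid planes \emph{clean} if it misses the holes and its part in $B$ has distortion at most $\sqrt\theta$. In each of the three directions, all but $o(L)$ slabs are clean. We can therefore choose a rectangular box $\Pi\subset B$ whose six walls lie in clean slabs, at distances between $20L$ and $21L$ from the origin. Let $\Omega$ be $\Pi$ without the interiors of the holes. Every grid cube meeting $\Omega$ consists of regular points. Since the holes are disjoint balls which miss the walls, $\Omega$ is simply connected.

(ii) We next remove the strain. Near a regular point, undoing the displacements gives a piecewise affine map which preserves orientation and sends the cells to regular unit polyhedra. Two such maps differ locally by a single rigid motion, since proper rigid motions which agree on part of a face are equal. As $\Omega$ is simply connected, continuation along paths yields one map $D:\Omega\to\mathbb R^3$, which is a local homeomorphism in the interior.

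On each cell, $\nabla D$ differs from a rotation by at most $C$ times the strain. The rotations of two cells with a common face differ by at most $C$ times the sum of their strains, because $D$ is continuous across the face. Any two cells meeting a convex set $W\subset\Omega$ are joined by a chain of distinct cells which meet $W$, consecutive ones sharing a face. Hence the rotations along $W$ differ by at most $CS(W)$.

We apply this to the walls of $\Pi$ and to the parts in $\Pi$ of the clean slabs, each of which meets a wall. After composing $D$ with a rigid motion, we obtain
\begin{equation}
\label{rough}
D(y)=y+o(L)\quad\mbox{on the walls and the clean slabs.}
\end{equation}
We also apply it to a segment $[y,y']\subset\Omega$ of distortion $S$. The derivative of $D$ along the segment is a unit vector $e(t)$, plus an error whose integral is at most $CS$ in norm. Since $e(t)\cdot e(0)=1-|e(t)-e(0)|^2/2\ge1-CS^2$, it follows that
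\begin{equation}
\label{seg}
\big|\,|D(y)-D(y')|-|y-y'|\,\big|\le C\big(S+|y-y'|\,S^2\big).
\end{equation}

(iii) We now show that $D$ is very close to an isometry on most centers. A ball of radius $r$, with $1\le r\le L$, is met by at most $Cr^2L^4$ segments joining centers in $T$. Indeed, seen from a center at distance $t$ from the middle of the ball, its shadow in $T$ contains at most $Cr^2L^3/(1+t^2)$ centers, and the sum of $1/(1+t^2)$ over the centers in $T$ is at most $CL$.

It follows that at most $C\theta^2L^6$ segments meet a hole, and that the distortions of all the segments add up to at most $C\theta L^5$. Call a pair of centers \emph{good} if its segment lies in $\Omega$ and has distortion at most $\sqrt\theta/L$. All but $o(L^6)$ pairs are good, and for these (\ref{seg}) gives
\begin{equation}
\label{sq}
|D(x)-D(x')|^2=|x-x'|^2+O(\sqrt\theta).
\end{equation}

The holes have volume $o(L^3)$, so every ball of radius $L/100$ in $T$ contains at least $cL^3$ centers. We can thus choose four centers $x_0,\dots,x_3$, within $L/100$ of the vertices of a regular tetrahedron of edge $L/2$, which form good pairs with each other and with all but $o(L^3)$ centers. Let $x$ be one of the four, or a center which forms good pairs with all of them. Then (\ref{sq}) implies
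\[
[D(x)-D(x_0)]\cdot[D(x_i)-D(x_0)]=(x-x_0)\cdot(x_i-x_0)+o(1),\qquad i=1,2,3 .
\]
Let $P$ and $P'$ be the matrices with columns $(x_i-x_0)/L$ and $[D(x_i)-D(x_0)]/L$. Both $P$ and $P^{-1}$ are bounded. Taking $x=x_j$ gives $P'^{\,T}P'=P^TP+o(L^{-2})$, so $P'=OP+o(L^{-2})$ for some orthogonal $O$. Solving the three equations for $D(x)$, we find
\begin{equation}
\label{iso}
D(x)=J(x)+o(1/L),\qquad J(x)=D(x_0)+O(x-x_0),
\end{equation}
for all but $o(L^3)$ centers in $T$.

(iv) It remains to show that the undistorted structure has a single stacking direction. Since $\|\nabla D\|\le2$, the image of the surface of a hole of radius $r$ lies in a ball of radius $7r$. Merge these balls as before into disjoint closed balls, the \emph{image holes}, of total radius $o(L)$. Take two open balls about the origin, with radii in $[10L,11L]$ and $[2L,3L]$, whose surfaces miss the image holes. Removing the image holes from them leaves connected regions $\Omega'\supset\Omega''$.

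Around any point of $\Omega'$, the image of the walls has winding number 1, by (\ref{rough}), and the image of the surface of each hole has winding number 0. The degree of $D$ at that point is therefore 1. Every preimage contributes $+1$ to the degree, so there is exactly one. Thus $D$ carries the cells to a well-defined tiling of $\Omega'$, which near every point is an exact Barlow tiling.

Near each point, the twin faces of this tiling form either the empty set or a flat disk. Plane sections of $\Omega'$ are connected. Hence the twin faces make up complete plane sections of $\Omega'$, no two of which meet in $\Omega'$. Each connected region between these planes belongs to one fcc lattice, because a single tile determines that lattice.

Suppose that the twin planes meeting $\Omega''$ were not all parallel. A path in $\Omega''$ would then cross two nonparallel ones in succession. These would be close-packed planes of the same fcc lattice, so their unit normals would have scalar product $\pm1/3$. As both pass within $3L$ of the origin, their common line would pass within $3\sqrt3L<6L$ of it. This line has a chord longer than $16L$ in the larger ball, which the image holes cannot cover. The planes would therefore meet in $\Omega'$, which is impossible.

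The twin planes thus cut the smaller ball into parallel slabs. Each slab stays connected when the image holes are removed, since a path can go around a hole on a slightly larger sphere, whose part between two parallel planes is connected. So each slab belongs to one fcc lattice, and successive lattices are mirror images. The tiling of $\Omega''$ is therefore part of a single Barlow packing $Y'$.

By (\ref{rough}) and (\ref{iso}), $D(x)$ lies in $\Omega''$, and hence in $Y'$, for all but $o(L^3)$ centers in $T$. These centers are within $o(1/L)$ of distinct points of $Y=J^{-1}(Y')$, and all but $O(L^2)$ of those points lie in $T$. Conversely, the cells with all their vertices in $T\cap\Omega$ cover a volume $L^3-o(L^3)$. By (\ref{share}), $T$ then contains at least $L^3/v_c-o(L^3)$ centers. It contains $L^3/v_c+O(L^2)$ points of $Y$, so only $o(L^3)$ of these are left over. This proves the single-crystal property.

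We turn to the diffraction of a Barlow packing $Y$, of any orientation, in a cube $T$ of side $L\ge1$. Let $\|t\|$ be the distance from $t$ to the nearest integer. We call a wave vector $q$ \emph{extinct} if $\|q\cdot e/2\pi\|\ge1/(100K)$ for one of the three unit bond vectors $e$ of the layers. The set $Y\cap T$ consists of at most $CL^2$ rows parallel to $e$. Summing a geometric series along each row, we find that $|\sum_{Y\cap T}e^{iq\cdot y}|\le CKL^2$ for extinct $q$.

At least one third of any star $\{gk\}$ with $1\le|k|\le K$ is extinct, as we now show. Let $\nu$ be the unit normal to the layers. The sum of $(u\cdot\nu)^2$ over unit vectors $u$ along the six fivefold axes is 2, so one axis has $(u\cdot\nu)^2\ge1/3$. Every unit vector perpendicular to this $u$ has a projection of length at least $1/\sqrt3$ on the layers. Its scalar product with one of the vectors $e$ is then at least $1/2$ in absolute value.

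The double cones of half-angle $30^\circ$ about the six axes are disjoint and are permuted transitively by $G$. Hence at least $5/6$ of the vectors $gk$, counted with multiplicity, lie outside the cone about $u$. The fivefold rotations about $u$ group them into regular pentagons of side greater than $1/2$. Any four vertices of such a pentagon can be labeled so that
\begin{equation}
\label{pent}
q_3-q_0=\tau(q_2-q_1).
\end{equation}
For a suitable $e$, the number $t=(q_2-q_1)\cdot e/2\pi$ satisfies $1/(8\pi)\le|t|\le K/\pi$. If none of the four vertices were extinct, $t$ and $\tau t$ would lie within $1/(50K)$ of integers $m\ne0$ and $m'$. Since $\tau$ is irrational, this would give
\begin{equation}
\label{norm}
1\le|m'^2-m'm-m^2|=|m'-\tau m|\,|m'+m/\tau|\le\frac{1+\tau}{50K}\,2K<1 .
\end{equation}
Each pentagon therefore has at least two extinct vertices. The extinct fraction is at least $(5/6)(2/5)=1/3$, and so
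\begin{equation}
\label{ext}
\frac1{120}\sum_{g\in G}\Big|\sum_{y\in Y\cap T}e^{igk\cdot y}\Big|\le\frac23\,\#(Y\cap T)+CKL^2 .
\end{equation}

We can now bound the density of a $K$-icosahedral packing of $N$ centers in a cube $\Gamma$ of volume $\ell^3=Nv$. We may assume $v\le1$. Given $\epsilon\in(0,1)$, put $L=K\max(L_0,1/\epsilon)$ and divide $\Gamma$ into cubes $T$ of side $L$. Those whose ball $B$ is not contained in $\Gamma$, together with any incomplete cubes, hold $O(L\ell^2)$ centers. Each grid cube meets a bounded number of the balls. By (\ref{dist}), at most $CE/(\theta_0L)$ of the remaining cubes have $S(B)>\theta_0L$, and they hold at most $CEL^2/\theta_0$ centers.

In every other cube we replace $X$ by its Barlow packing. This changes each Fourier sum by at most $C\epsilon L^3$, and (\ref{ext}) applies. Adding the contributions of all cubes gives
\begin{equation}
\label{sum}
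A_0\le\frac23+C\epsilon+\frac{CL^2}{\theta_0}\,\frac EN+O\Big(\frac{L\ell^2}N\Big).
\end{equation}
Choose $\epsilon$ so that $C\epsilon\le(A_0-2/3)/2$, and let $N\to\infty$. Since $E/N=v-v_c+o(1)$ and $L=C_1K$, we obtain
\begin{equation}
\label{vol}
v\ge v_c+c_1/K^2 .
\end{equation}

To show that the exponent is optimal, we first fit an almost close-packed crystal into $M$ with bounded perpendicular coordinates. The device is an array of small slips, similar to the discommensurations of a modulated phase \cite{McMillan}. Let $R=\tau^n$, with $n$ positive and odd, so that $(1/R)^*=-R$. For integer $m$ put
\begin{equation}
\label{slip}
\phi(m)=m+\frac1R\Big\lfloor\frac mR+\frac12\Big\rfloor .
\end{equation}
Then $\phi(m)\in\mathbb Z[\tau]$, and
\[
|\phi(m)^*|\le R/2,\qquad|\phi(m)-\phi(m')|\ge|m-m'|,\qquad|\phi(m)-(1+R^{-2})m|\le\frac1{2R}.
\]
The integer triples with even sum form an fcc lattice. Let $F$ be its image under $(m_1,m_2,m_3)\mapsto2(\phi(m_1),\phi(m_2),\phi(m_3))$. By (\ref{mod}), $F\subset M$. Its points are at least $2\sqrt2$ apart and satisfy $|y^*|\le\sqrt3R$. With $\lambda=1/(2\sqrt2)$, the set $\lambda F$ is a packing with
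\begin{equation}
\label{etaR}
\eta_R=\eta_c\,(1+R^{-2})^{-3}.
\end{equation}

We next assemble grains of $F$ into a symmetric quasilattice. Let $\chi_0$ be a small convex polyhedron invariant under $G^*$. The mirror planes cut it into 120 chambers $g^*\chi_1$. Call $t\in M$ a \emph{seed} if $\xi=t^*-w$ lies in $\chi_0$. The Voronoi cells of the seeds have bounded diameter, and the least distance $\rho$ between seeds tends to infinity as $\chi_0$ shrinks. For a seed with $\xi\in g^*\chi_1$, we keep the points of $t+gF$ which lie in its Voronoi cell, at distance at least $\sqrt2$ from the boundary. After scaling by $\lambda$ these points form a packing. Each Voronoi cell is convex and contains a ball of radius $\rho/2$, so the packing fraction is $\eta_R-O(1/\rho)$.

This packing has the form (\ref{ql}). Indeed, the Voronoi cell of $t$ is determined by finitely many conditions $\xi+z^*\in\chi_0$, with $z\in M$. For $y\in F$, the values $\xi\in g^*\chi_1$ for which $t+gy$ is kept therefore form a finite union of polyhedra $\chi_{g,y}$, which is empty for all but finitely many $y$. The acceptance domain is
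\begin{equation}
\label{dom}
\chi=\bigcup_{g\in G,\ y\in F}(\chi_{g,y}+g^*y^*).
\end{equation}
Replacing $\xi$ by $h^*\xi$, with $h\in G$, transforms the surrounding seeds by $h$. Hence $\chi_{hg,y}=h^*\chi_{g,y}$, and $\chi$ has the full icosahedral symmetry.

For small $\chi_0$ the domain lies within distance $2R$ of the origin, and (\ref{lower}) gives $A_K\ge1-896R^2/K^2$. For $K\ge C_1$ we take the largest $R$ for which this bound is at least $(1+A_0)/2$, and then take $\rho\ge R^2$. Since $R\ge c_1K$, the packing fraction is at least $\eta_c-C_1/K^2$. Together with (\ref{vol}), this proves our first result:
\begin{equation}
\label{eta}
\frac{c_1}{K^2}\le\frac{\pi}{\sqrt{18}}-\eta_q(K)\le\frac{C_1}{K^2}.
\end{equation}
\emph{The left inequality holds for all $K\ge1$. The right one holds for all sufficiently large $K$, and is realized by quasilattices whose acceptance domain is a finite union of polyhedra with icosahedral symmetry.} Already for $n=5$, Eq.~(\ref{etaR}) yields icosahedral packings with $\eta>0.722$.

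The result can also be expressed in terms of the acceptance domain. Taking $A_0=3/4$ and using (\ref{KI}), we find that \emph{every packing of the form (\ref{ql}) satisfies}
\begin{equation}
\label{etaI}
\eta\le\frac\pi{\sqrt{18}}-\frac c{I(\chi)} .
\end{equation}
The domains (\ref{dom}) have $|\chi|\ge c$ and hence $I\le CR^2$, so this bound is also of optimal order. For convex icosahedral domains $I$ is bounded, since the largest inscribed ellipsoid is a ball and the domain lies in the concentric ball three times as large. All these domains thus obey one bound strictly below $\eta_c$.

Finally we compare the free energies. We apply (\ref{mulow}) to the quasicrystal, using (\ref{vol}) with $c_1\le1-v_c$, and (\ref{muup}) to the crystal. For all $K\ge1$ and $p\ge2$ this gives
\begin{equation}
\label{gap0}
\mu_q-\mu_c\ge c_1\,\frac p{K^2}-3\ln p-7 .
\end{equation}
In the other direction, we apply (\ref{muup}) to the quasilattice just constructed. The dilation leaves its wave number in $[1,K]$, and the displacements reduce its amplitude by at most $K/(2p)$. All the configurations counted are therefore $K$-icosahedral if $p\ge K/(1-A_0)$. With (\ref{mulow}) for the crystal, we get $\mu_q-\mu_c\le C_1p/K^2+3\ln p+7$. For $p\ge C_1K^2\ln(2K)$ the terms $3\ln p+7$ can be absorbed in both bounds, and we arrive at our second result:
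\begin{equation}
\label{gap}
c_1\,\frac p{K^2}\le\mu_q(p)-\mu_c(p)\le C_1\,\frac p{K^2},\qquad p\ge C_1K^2\ln(2K).
\end{equation}
\emph{The left inequality holds for all $K\ge1$, and the right one for all sufficiently large $K$. At these pressures no $K$-icosahedral phase of identical hard spheres is thermodynamically stable.}

\section{Conclusions}
\label{sec5}

We have shown that every icosahedral quasilattice of identical hard spheres has a higher free energy than the fcc crystal at sufficiently high pressure. This remains true when the spheres may rearrange in any way that preserves one strong star of Bragg peaks. The comparison with the crystal, made in Refs.~\cite{Ash,CT} for two particular structures and within approximate functionals, thus becomes in this regime an exact statement for all decorations and acceptance domains. A single pressure threshold serves for all occupations of the Penrose vertices with $a\ge1$ and for all convex icosahedral domains.

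We have also found the order of the gap. The construction shows where it comes from: a close-packed crystal can be kept in phase with an icosahedral star by a slip of order $1/K$ about every $K$ diameters. Equation (\ref{eta}) shows that no other arrangement does better by more than a constant factor. Our densest quasilattices are mosaics of nearly close-packed grains, and by (\ref{dist}) and the single-crystal property any packing with $\eta$ near $\eta_c$ must consist mostly of such grains.

These results have three limitations. First, the constant in (\ref{dist}) comes from a compactness argument, so we have no numerical value for the pressure threshold. Our bounds therefore do not replace the calculations of Ref.~\cite{CT} for $0.51\le\eta\le0.60$, nor their comparison with the fluid. Second, the threshold grows with $K$, so at a fixed pressure we do not exclude a phase whose strong peaks all lie at very large wave numbers, or which has only weak peaks. Third, we do not claim that the amplitude $2/3$ is optimal. Some such condition is needed, since the eight $(111)$ reflections of an fcc crystal lie in an icosahedral star of twenty vectors and already give it a mean amplitude of at least $2/5$.

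\begin{thebibliography}{99}
\bibitem{Shechtman} D. Shechtman, I. Blech, D. Gratias, and J. W. Cahn, Phys. Rev. Lett. {\bf 53}, 1951 (1984).
\bibitem{Elser} V. Elser, Acta Crystallogr. A {\bf 42}, 36 (1986).
\bibitem{Henley} C. L. Henley, Phys. Rev. B {\bf 34}, 797 (1986).
\bibitem{Oguey} C. Oguey and M. Duneau, Europhys. Lett. {\bf 7}, 49 (1988).
\bibitem{Cockayne} E. Cockayne, Phys. Rev. B {\bf 49}, 5896 (1994).
\bibitem{Wills} J. M. Wills, J. Phys. France {\bf 51}, 1061 (1990).
\bibitem{CM} E. Cockayne and M. Mihalkovi\v{c}, Philos. Mag. Lett. {\bf 79}, 441 (1999).
\bibitem{Hales} T. C. Hales, Ann. Math. {\bf 162}, 1065 (2005). The statements used here are summarized in its Sec.~1.
\bibitem{Ash} J. S. McCarley and N. W. Ashcroft, Phys. Rev. B {\bf 49}, 15600 (1994).
\bibitem{CT} H. M. Cataldo and C. F. Tejero, Phys. Rev. B {\bf 52}, 13269 (1995).
\bibitem{Cataldo} H. M. Cataldo, arXiv:cond-mat/9811378.
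\bibitem{Denton} A. R. Denton and J. Hafner, Europhys. Lett. {\bf 38}, 189 (1997).
\bibitem{Engel} M. Engel, P. F. Damasceno, C. L. Phillips, and S. C. Glotzer, Nature Mater. {\bf 14}, 109 (2015).
\bibitem{Dicu} C. A. Dicu-Gohoreanu, J. P. K. Doye, and E. G. Noya, arXiv:2611.14921.
\bibitem{Theil} F. Theil, Commun. Math. Phys. {\bf 262}, 209 (2006); L. Flatley and F. Theil, Arch. Ration. Mech. Anal. {\bf 218}, 363 (2015).
\bibitem{BRR} K. J. B\"or\"oczky, D. Radchenko, and J. P. G. Ramos, arXiv:2303.07908.
\bibitem{BG} M. Baake and U. Grimm, {\em Aperiodic Order}, Vol.~1 (Cambridge University Press, 2013), Chap.~7.
\bibitem{HR} W. G. Hoover and F. H. Ree, J. Chem. Phys. {\bf 49}, 3609 (1968).
\bibitem{FH} S. P. Ferguson and T. C. Hales, arXiv:math/9811072. For Eq.~(\ref{hales}), see the proof of Proposition~3.14.
\bibitem{DSP} T. C. Hales, {\em Dense Sphere Packings} (Cambridge University Press, 2012), Sec.~1.3.
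\bibitem{McMillan} W. L. McMillan, Phys. Rev. B {\bf 14}, 1496 (1976).
\end{thebibliography}

\end{document}
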